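% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\NoBlackBoxes
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Spec{\operatorname{Spec}}
\def\fn{{\frak n}}
\def\fm{{\frak m}}
\def\fa{{\frak a}}
\def\tB{\tilde{B}}
\def\tJ{\tilde{J}}

\topmatter
\title On the locality of pd-smoothness \endtitle
\keywords log crystalline cohomology, divided powers, \'etale descent \endkeywords
\endtopmatter

\document

In Beilinson's proof of the Fontaine-Jannsen conjecture \cite{B}, the crystalline cohomology of non-noetherian log schemes is computed by de Rham complexes of {\it pd-smooth} thickenings. These have, in general, infinitely many coordinates. It is asked in \cite{B} 1.4 whether pd-smoothness is an \'etale local property. We prove that it is, with no finiteness assumptions. (Two descriptions of pd-smoothness are offered in loc.~cit. They are not equivalent. The theorem concerns the one used there for the de Rham comparison; for the other one we give a counterexample.)

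The algebraic content is as follows. {\it If $p$ is nilpotent, then a pd-algebra that is \'etale locally a retract of a divided power polynomial algebra is itself such a retract. A countably generated retract becomes free after adjoining countably many variables.}

This is a result on the foundations of \cite{B}, and it is more modest than the main theorem there. It falls short of the principal remaining conjectures of Fontaine and Jannsen, independence of $\ell$ and weight-monodromy. I could not prove them, and nothing below bears on them.

The linear prototype is the theorem of Raynaud-Gruson \cite{RG} that projectivity of modules is local. It implies locality of formal smoothness, by induction on the order of a nilpotent thickening. That induction is unavailable here, since pd-ideals are only nil. For finitely presented ordinary algebras and the Zariski topology, the nonlinear analogs are due to Bass-Connell-Wright \cite{BCW} and Connell-Wright \cite{CW}. We borrow Kaplansky's d\'evissage \cite{K}, Eilenberg's swindle, the idea of Fitting's lemma, and clearing of denominators as in Quillen patching \cite{Q}. The main case is that of a finite \'etale covering. There averaging by the trace produces infinite series, and we use instead the fact that the fundamental group of an affine scheme in characteristic $p$ has $p$-cohomological dimension $\le 1$.

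Section 1 states the theorem and reduces it to two kinds of coverings. Nisnevich coverings are treated in \S 2. Coordinates on projective pd-algebras are built in \S 3 and applied to finite \'etale coverings in \S 4.

\head 1. Pd-smooth thickenings and projective pd-algebras. \endhead

\subhead{\rm 1.1}\endsubhead {\it The statement.} We use the notation of \cite{B} 1.1--1.4. So $S^\sharp=(S,\Cal L,\Cal I,\gamma)$ is a quasi-coherent log pd-scheme with $p$ nilpotent, and $\Cal T$ is the category of integral quasi-coherent log pd-$S^\sharp$-thickenings $(Z,T)$. A {\it coordinate} thickening is the pd-envelope of a closed embedding into a product, possibly infinite, of affine lines and logarithmic affine lines.

Call $(Z,T)\in\Cal T$ {\it pd-smooth} if the following holds. Let $(Z',T')\in\Cal T$ be affine, and let $T''\subset T'$ be the exact closed subscheme defined by a sub-pd-ideal of $\Cal J_{T'}$. Then every morphism $(Z',T'')\to(Z,T)$ extends to $(Z',T')$.

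Coordinate thickenings and their retracts are pd-smooth, since functions and sections of the log structure lift from $T''$ to $T'$ (\cite{B} 1.1, Exercise (iii)). If $Z$ is log affine, then $T$ embeds into a coordinate thickening of $Z$: take all functions and all sections of the log structure for coordinates. So in that case {\it pd-smooth means retract of a coordinate thickening}. This is the description in Remark (i) of \cite{B} 1.4, on which \cite{B} 1.7, 1.8 rely.

\proclaim{Theorem} Let $\{U_i\to Z\}$ be an \'etale covering. Then $(Z,T)$ is pd-smooth if and only if all the induced thickenings $(U_i,T_{U_i})$ are.
\endproclaim

The ``only if" part holds because \'etale maps have the unique lifting property for nil ideals.

\remark{Remark} The opening sentences of \cite{B} 1.4 require the extension property only for $T''=Z'$. This weaker condition is {\it not} \'etale local. Take $p$ odd, $S=\Spec\Bbb Z/p^3$ with the usual pd-ideal, $Z=\Spec\Bbb F_p$, and trivial log structures. Let $A\subset W:=W_3(\Bbb F_{p^2})$ be the preimage of $\Bbb F_p$, and let $T=\Spec A$, with pd-ideal $pW$.

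Over $U=\Spec\Bbb F_{p^2}$ the weaker condition holds: a map $Z'\to U$ extends to $T'\to\Spec W$, and we have the product map $A\otimes W\to W$. But there is no homomorphism $A\to\Bbb Z/p^3$. Indeed, if $d\in\Bbb Z$ is not a square mod $p$, then $p^2d$ is a square in $A$ and not in $\Bbb Z/p^3$.
\endremark

\subhead{\rm 1.2}\endsubhead {\it The algebraic setting.} A {\it base} is a ring $B$ killed by a power of $p$, with a pd-ideal $I$ and a sub-pd-ideal $J\subset I$. A {\it thickening} of it is a $B$-algebra $C$ with the following data:
\roster
\item"(a)" an ideal $J_C\supset JC$ such that $B/J\to C/J_C$ is bijective;
\item"(b)" a pd structure on $I_C:=IC+J_C$ that preserves $J_C$ and is compatible with the one on $I$.
\endroster
Morphisms are pd-maps of $B$-algebras that respect the ideals $J_C$. A {\it section} of $C$ is a morphism $C\to B$. A flat $B$-algebra $B'$ is naturally a base, and $C_{B'}:=C\otimes_BB'$ is its thickening.

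The divided power polynomial algebra $B\langle X_\lambda\rangle_{\lambda\in\Lambda}$ is the {\it free} thickening: its morphisms to $C$ form the set $J_C^\Lambda$. A retract of a free thickening is called {\it projective}. Equivalently, $Q$ is projective if for every $C$ and every sub-pd-ideal $K\subset J_C$ all morphisms $Q\to C/K$ lift to $C$. Generators of a thickening $C$ are always taken in $J_C$, and generation involves divided powers.

\proclaim{Theorem} Let $B'$ be a faithfully flat \'etale $B$-algebra, and $Q$ a thickening of $B$. If $Q_{B'}$ is projective, then $Q$ is projective. In particular, $Q$ has a section.
\endproclaim

\subhead{\rm 1.3}\endsubhead {\it Deduction of the theorem in 1.1.} Consider pairs $(B_1,C)$, where $B_1$ is an \'etale $B$-algebra and $C$ is a thickening of $B_1$. Let $\Cal X$ be a set-valued functor on such pairs that is a sheaf for \'etale coverings of $B_1$. For $B'$ as above, we say that $\Cal X$ is {\it split by $B'$} if its restriction to pairs over $B'$ is a retract of a functor $C\mapsto J_C^\Lambda$.

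In that case the restriction is represented by a retract $Q'$ of $B'\langle X_\lambda\rangle$, compatibly with \'etale base change, so $Q'$ carries a descent datum. The algebra and its ideals descend. So do the divided powers, since they commute with both pullbacks to $B'\otimes_BB'$. Hence $\Cal X$ is represented by a thickening $Q$ of $B$ with $Q_{B'}=Q'$.

Suppose $(Z,T)$ is \'etale locally pd-smooth, and $g:(Z',T'')\to(Z,T)$ is as in 1.1. Let $B=\Gamma(T',\Cal O)$, let $J$ be the ideal of $T''$, and let $I$ correspond to $\Cal J_{T'}+\Cal I\Cal O_{T'}$. For a thickening $C$, equip $\Spec C$ with the log structure pulled back from $T'$ and the pd-ideal $\Cal J_{T'}C+J_C$. We get an object $(Z',\Spec C)$ of $\Cal T$. Let $\Cal X(C)$ be the set of extensions of $g$ to it, and likewise over any $B_1$.

Choose $B'$ so that the corresponding covering of $Z'$ is a finite disjoint union of affine schemes, each mapping to a log affine $U\in Z_{\text{\'et}}$ with $T_U$ pd-smooth. Then $T_U$ is a retract of a coordinate thickening. For a coordinate target, choose liftings $f_\lambda$, $m_\mu$ of the ordinary and logarithmic coordinates of $g$. All the other liftings are $f_\lambda+c_\lambda$, $(1+c_\mu)m_\mu$ with $c_\lambda,c_\mu\in J_C$. Thus $\Cal X$ is split by $B'$. By the theorem in 1.2, $\Cal X(B)\ne\emptyset$, as required.

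\subhead{\rm 1.4}\endsubhead {\it Two kinds of coverings.} We consider the following $B'$:
\roster
\item"(N)" $B'=B_f\times B_1$, where $f\in B$, $B_1$ is \'etale over $B$, and $B/f\to B_1/f$ is bijective.
\item"(G)" $B'$ is finite \'etale and faithfully flat over $B$.
\endroster

\proclaim{Proposition} Let $B'$ be of type (N) or (G). If $Q$ is countably generated and $Q_{B'}$ is projective, then $Q$ has a section.
\endproclaim

This is proved in \S 2 and \S 4.

\demo{Deduction of the theorem in 1.2} (a) {\it The proposition holds without the countability assumption.} Choose generators $\{q_\lambda\}_{\lambda\in\Lambda}$ of $Q$, and a splitting $s$ of the surjection $B'\langle X_\lambda\rangle\to Q_{B'}$. Call $\Sigma\subset\Lambda$ {\it closed} if for $\lambda\in\Sigma$ the element $s(q_\lambda)$ involves only variables indexed by $\Sigma$. Unions of closed subsets are closed, and every $\lambda$ lies in a countable closed subset. So $\Lambda$ is the union of a continuous well-ordered chain of closed subsets that starts with $\emptyset$ and has countable successive differences.

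Let $Q_\Sigma\subset Q$ be generated by $q_\lambda$, $\lambda\in\Sigma$; thus $Q_\emptyset=B$. It suffices to extend a given section $\varphi$ of $Q_\Sigma$ to $Q_{\Sigma^+}$, where $\Sigma^+$ is the next term of the chain.

Over $B'$, the functor of such extensions with values in $C$ is a retract of $J_C^{\Sigma^+\smallsetminus\Sigma}$. In one direction, take the values on the new generators. In the other, send $X_\lambda$ to $\varphi(q_\lambda)$ for $\lambda\in\Sigma$, send the new variables to the given elements of $J_C$, and compose with $s$. By 1.3 the functor is represented by a thickening that becomes projective and countably generated over $B'$. It is countably generated by faithful flatness, so the proposition applies.

(b) {\it The theorem holds for $B'$ of type (N) or (G).} Let $\varphi:Q\to C/K$ be a morphism. View $(C,I_C,K)$ as a new base. A thickening $D$ of it is also a thickening of $B$, with the ideal $J_CD+J_D$. Let $\Cal X(D)$ be the set of morphisms $Q\to D$ that lift $\varphi$, and likewise over \'etale $C$-algebras. For free $Q$, a choice of one lifting identifies $\Cal X(D)$ with $J_D^\Lambda$. So in our situation $\Cal X$ is split by $C\otimes_BB'$, which is a covering of $C$ of the same type. By (a), $\Cal X(C)\ne\emptyset$.

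(c) Coverings of types (N) and (G), together with the empty covering of the zero ring, generate the \'etale topology on affine \'etale $B$-schemes (\cite{L}, Theorems 2.9 and 3.7). Those of type (N) generate the Nisnevich topology, and an \'etale covering of a henselian local ring has a finite \'etale refinement. Projectivity is stable under base change, so (b) shows that it is \'etale local. \qed
\enddemo

\head 2. Nisnevich coverings. \endhead

\subhead{\rm 2.1}\endsubhead We prove the proposition in case (N). Write $J_f$, $J_1$, $J_{1f}$ for the extensions of $J$ to $B_f$, $B_1$, $B_{1f}$. Then $J=J_f\times_{J_{1f}}J_1$. Since $B/f^k=B_1/f^k$ for all $k$, the images of $J_f$ and $f^NJ_1$ span $J_{1f}$ for every $N$.

Choose generators $q_1,q_2,\ldots$ of $Q$, and identify a section with the sequence of its values on them. A splitting $s$ of $B_f\langle X_i\rangle\to Q_{B_f}$ gives a sequence $e=(e_i)$ of pd-polynomials, $e_i:=s(q_i)$. Over $B_f$ and over $B_{1f}$, the map $v\mapsto e(v)$ retracts the set of all sequences onto the set of sections. Let $e^1$ be a similar retraction over $B_1$.

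A {\it pair of level $m$} consists of a section $u$ over $B_f$ and a section $w$ over $B_1$ such that $u_i=w_i$ in $B_{1f}$ for $i\le m$. For example, $(e(0),e^1(0))$ has level $0$.

\proclaim{Lemma} For each $n\ge0$ there is $m(n)\ge n$, with $m(0)=0$, that has the following property. For every pair $(u,w)$ of level $m(n)$ and every $M$, there is a pair $(u',w')$ of level $M$ with $u'_i=u_i$ and $w'_i=w_i$ for $i\le n$.
\endproclaim

\demo{Proof} Choose $n\le n_1\le m=m(n)$ so that $e^1_1,\ldots,e^1_n$ involve only the first $n_1$ variables, and $e_1,\ldots,e_{n_1}$ only the first $m$. Choose likewise $M\le M_1\le M_2$ for $M$, with $M_1\ge n_1$ and $M_2\ge m$.

For any $N$ we can find $y\in J_f^{\Bbb N}$ and $\delta_i\in J_1$ such that $y_i=w_i+f^N\delta_i$ in $B_{1f}$ for $i\le M_2$, and such that $y_i=u_i$, $\delta_i=0$ for $i\le m$. Set $u':=e(y)$. Then $u'_i=u_i$ for $i\le n_1$.

Since $e(w)=w$ over $B_{1f}$, for $i\le M_1$ we have
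$$u'_i-w_i=e_i(w+f^N\delta)-e_i(w)=\sum_{\alpha\ne0}c_{i\alpha}f^{N|\alpha|}\delta^{[\alpha]}.\tag 2.1.1$$
The finitely many coefficients $c_{i\alpha}\in B_{1f}$ do not depend on $N$ or $\delta$. For large $N$, the elements $u'_i$, $i\le M_1$, therefore lie in the image of $J_1$.

Lift them to $y^1_i\in J_1$, taking $y^1_i=w_i$ for $i\le n_1$, and put $y^1_i=0$ for $i>M_1$. Set $w':=e^1(y^1)$. Then $w'_i=w_i$ for $i\le n$, and in $B_{1f}$ we have $w'_i=e^1_i(u')=u'_i$ for $i\le M$. \qed
\enddemo

\subhead{\rm 2.2}\endsubhead Apply the lemma successively for $n=0,1,\ldots$, with $M=m(n+1)$. Every coordinate stabilizes. A relation among the $q_i$ involves finitely many of them, so the two limits are sections over $B_f$ and $B_1$. They agree over $B_{1f}$, hence come from a section over $B$. This proves case (N).

\head 3. Coordinates on projective pd-algebras. \endhead

\subhead{\rm 3.1}\endsubhead {\it The linear part.} For a thickening $C$, the ideal $\fn_C:=J_C+pC$ is nil, and $\fn_CJ_C$ is a sub-pd-ideal of $J_C$. We write $a\equiv b$ if $a-b\in\fn_CJ_C$. Morphisms respect $\equiv$, and two morphisms that are congruent on generators are congruent everywhere. Set
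$$L(C):=J_C/\fn_CJ_C,\qquad M(C):=J_C/(JC+\fn_CJ_C).$$
The sequence $L(B)\to L(C)\to M(C)\to0$ is exact, and its first arrow is injective if $C$ has a section.

Let $R:=B/\fn_B$, and let $R[F]$ be the twisted polynomial ring, $Fr=r^pF$. The operation $a\mapsto a^{[p]}$ is additive modulo $J_C^2$, so it makes $M(C)$ a left $R[F]$-module. This construction commutes with flat base change. For $C=B\langle X_\lambda\rangle$ the elements $X_\lambda^{[p^i]}$ form an $R$-basis of $M(C)$, and $F^iX_\lambda$ is a unit multiple of $X_\lambda^{[p^i]}$. Thus the $X_\lambda$ form an $R[F]$-basis. In particular, $M$ takes projective thickenings to projective $R[F]$-modules.

\subhead{\rm 3.2}\endsubhead {\it Small endomorphisms.} Set $P_N:=B\langle T_1,\ldots,T_N\rangle$. An endomorphism $u$ of $P_N$ is {\it small} if $u(T_i)\equiv T_i$ for all $i$. A {\it coordinate projection} sends each $T_i$ to $T_i$ or to $0$.

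\proclaim{Lemma} (i) Small endomorphisms form a group, and any finitely many of them generate a finite $p$-group.
\newline (ii) If $u$ is congruent to a coordinate projection $u_0$, then there are $r>0$ and a small $\theta$ such that $u^r=\theta u_0\theta^{-1}$.
\endproclaim

\demo{Proof} Suppose we have finitely many $u$ congruent to a coordinate projection $u_0$. Write $u(T_i)=u_0(T_i)+\delta_i$. Each $\delta_i$ is a finite sum of products $ab$ with $a\in\fn_{P_N}$, $b\in J_{P_N}$. Since $(ab)^{[j]}=a^jb^{[j]}$ and $a$ is nilpotent, only finitely many $\delta_i^{[j]}$, $j\ge1$, are nonzero, and each of them is again a finite sum of such products.

Choose $D\ge1$ and a finitely generated subring $B_0\subset B$ so that the ring $E_0$ generated by $B_0$ and the $T_i^{[j]}$, $j\le D$, contains all the factors that occur. It is noetherian, so $\fm:=E_0\cap\fn_{P_N}$ is nilpotent, and $\delta_i^{[j]}\in\fm^2$ for $j\ge1$. The formula
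$$u(T_i^{[j]})=\sum_lu_0(T_i)^{[j-l]}\delta_i^{[l]}$$
shows that $u$ preserves $E_0$ and agrees there with $u_0$ modulo $\fm^2$. Hence $u$ and $u_0$ agree on $\oplus_k\,\fm^k/\fm^{k+1}$. Notice that an endomorphism of $P_N$ is determined by its restriction to $E_0$.

(i) Here $u_0=1$. Our endomorphisms act trivially on the graded pieces of a finite filtration of $E_0$, which is killed by a power of $p$. So their restrictions generate a nilpotent group of $p$-power exponent, which is finite since it is finitely generated. In particular $u^{p^k}=1$ on $P_N$ for large $k$, so $u$ is invertible and $u^{-1}$ is small.

(ii) The additive endomorphism $u^2-u$ of $E_0$ is nilpotent, so $u$ generates a finite ring of additive endomorphisms. Some power $v=u^r$ is then idempotent on $E_0$, hence on $P_N$, and $v\equiv u_0$. Set $\theta(T_i)=v(T_i)$ if $u_0(T_i)=T_i$, and $\theta(T_i)=T_i-v(T_i)$ otherwise. Then $\theta$ is small and $v\theta=\theta u_0$. \qed
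\enddemo

\subhead{\rm 3.3}\endsubhead {\it Charts.} Let $Q$ be a projective thickening with generators $q_1,q_2,\ldots$. Suppose that elements $z_1,z_2,\ldots\in J_Q$ give an $R[F]$-basis of $M(Q)$. A {\it chart of size $N$} is a morphism $x:P_N\to Q$ with $x(T_i)\equiv z_i$ for $i\le N$. A chart can be enlarged to any bigger size by sending the new $T_i$ to $z_i$.

\proclaim{Proposition} (i) Every chart $x$ of size $N$ has a left inverse $r:Q\to P_N$ with $r(z_i)\equiv T_i$ for $i\le N$ and $r(z_i)\equiv0$ for $i>N$. So $x$ is injective, and $x(a)\equiv x(b)$ implies $a\equiv b$.
\newline (ii) Every finite subset $A\subset Q$ lies in the image of a chart.
\endproclaim

\demo{Proof} Let $P_\infty:=\cup_NP_N$, and define $\iota:P_\infty\to Q$ by $\iota(T_i)=z_i$. Both thickenings have sections and $M(\iota)$ is bijective, so $L(\iota)$ is bijective. Choose $h_j\in J_{P_\infty}$ with $\iota(h_j)\equiv q_j$.

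Let $s$ split the surjection $B\langle X_j\rangle\to Q$, $X_j\mapsto q_j$. Let $\rho:Q\to P_\infty$ be $s$ followed by $X_j\mapsto h_j$. Then $\iota\rho\equiv1$, so $\rho(z_i)\equiv T_i$. Let $\kappa_N:P_\infty\to P_N$ kill the $T_i$ with $i>N$, and set $\rho_N:=\kappa_N\rho$.

(i) The endomorphism $\rho_Nx$ is small. Take $r=(\rho_Nx)^{-1}\rho_N$.

(ii) Choose $k$ with $s(A)\subset B\langle X_1,\ldots,X_k\rangle$, and then $N$ with $h_1,\ldots,h_k\in P_N$. Put $E:=P_N\langle X_1,\ldots,X_k\rangle$. Define $\alpha:E\to Q$ by $T_i\mapsto z_i$, $X_j\mapsto q_j$. Define $\beta:Q\to E$ as $s$ followed by the map that sends $X_j$ to $X_j$ for $j\le k$ and to $\kappa_N(h_j)$ for $j>k$. Then $\alpha\beta$ fixes $A$ pointwise.

Let us check that $u:=\beta\alpha$ is congruent to a coordinate projection in suitable coordinates. Set $w_j:=X_j-h_j$ for $j\le k$, so $E=B\langle T,w\rangle$ and $\alpha(w_j)\equiv0$. The composition of $\beta$ with the map $E\to P_N$ that kills $w$ equals $\rho_N$. Monomials that involve both $T$ and $w$ are $\equiv0$. Therefore, for $i\le N$,
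$$\beta(z_i)\equiv T'_i:=T_i+g_i(w),$$
where $g_i$ is a pd-polynomial in $w$ without constant term. Now $E=B\langle T',w\rangle$ and $\alpha(T'_i)\equiv z_i$. So $u(T'_i)\equiv T'_i$ and $u(w_j)\equiv0$.

By the lemma in 3.2, $u^r(E)=\theta(B\langle T'\rangle)$ for some $r>0$ and some small $\theta$. The map $T_i\mapsto\alpha\theta(T'_i)$ is a chart with image $\alpha u^r(E)$. This image contains $A$, because $\alpha u^r\beta=(\alpha\beta)^{r+1}$ fixes $A$. \qed
\enddemo

\proclaim{Corollary} If $Q$ is any countably generated projective thickening, then $Q\langle Y_1,Y_2,\ldots\rangle$ is free.
\endproclaim

\demo{Proof} Adjoining the $Y_i$ adds to $M(Q)$ a free module of countably infinite rank. The sum is free by Eilenberg's swindle, so the proposition applies to the new thickening. Suppose the image of a chart $y$ contains that of a chart $x$ of smaller size. Then $y^{-1}x(T_i)\equiv T_i$, so after composing $y$ with a small automorphism we can assume that it extends $x$. Thus we get a sequence of charts, each extending the preceding one, whose images exhaust the thickening. Their union is an isomorphism from $P_\infty$. \qed
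\enddemo

\head 4. Finite \'etale coverings. \endhead

\subhead{\rm 4.1}\endsubhead {\it Descent of the linear part.} We turn to case (G) of the proposition in 1.4.

\proclaim{Lemma} The $R[F]$-module $M:=M(Q)$ is projective.
\endproclaim

\demo{Proof} Let $R':=R\otimes_BB'$. The module $M':=R'\otimes_RM$ is projective over $R'[F]$, hence over $R$. Since $R$ is a direct summand of the $R$-module $R'$, our $M$ is $R$-projective. The standard resolution
$$0\to R[F]\otimes_R\varphi^*M\to R[F]\otimes_RM\to M\to0,$$
where $\varphi$ is the Frobenius of $R$ (cf.~\cite{B} 1.13), shows that $\Ext^1_{R[F]}(M,\cdot)$ is right exact.

Any $R[F]$-module $N$ is a quotient of $N':=R'\otimes_RN$, because the trace $R'\to R$ is surjective and commutes with Frobenius. Finally, $R'[F]=R'\otimes_RR[F]$ is flat as a right $R[F]$-module, so $\Ext^1_{R[F]}(M,N')=\Ext^1_{R'[F]}(M',N')=0$. \qed
\enddemo

A section of $Q\langle Y_1,Y_2,\ldots\rangle$ restricts to a section of $Q$. So, by Eilenberg's swindle, we can assume that $M(Q)$ is free of countably infinite rank. Fix $z_1,z_2,\ldots\in J_Q$ that lift a basis, and generators $q_1,q_2,\ldots$ of $Q$.

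\subhead{\rm 4.2}\endsubhead {\it The Galois group.} The covering $B'/B$ comes from a finite \'etale covering of a finitely generated subring $B_0\subset B$. Decomposing $B$ into a finite product, we can assume that $\Spec B_0$ is connected. Let $\tB_0$ be its universal covering, $\pi$ its fundamental group, and set $\tB:=B\otimes_{B_0}\tB_0$, $\tJ:=J\tB$. Then $\tJ^\pi=J$, and $\tilde Q:=Q_{\tB}$ is projective. From now on $P_N$, small automorphisms and charts refer to the base $\tB$, the thickening $\tilde Q$, and the $\pi$-invariant elements $z_i$.

One has $\operatorname{cd}_p\pi\le1$. Indeed, for a finite $\Bbb F_p[\pi]$-module $N$ the group $H^2(\pi,N)$ embeds into $H^2_{\text{\'et}}(\Spec B_0/p,N)$, which vanishes by the Artin-Schreier sequence. We need two consequences.
\roster
\item"(a)" Every profinite extension of $\pi$ by a finite $p$-group splits (\cite{S} I, 3.4).
\item"(b)" Let $U$ be a $\tB$-module with a discrete semilinear $\pi$-action. Then $H^1(\pi,U/U_1)=0$ for every $\pi$-stable {\it additive subgroup} $U_1\subset U$.
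\endroster
For (b), notice that $H^1(\pi,U)=0$ by Galois descent and $H^2(\pi,U_1)=0$.

\subhead{\rm 4.3}\endsubhead {\it Equivariant models.} A {\it twisted action} on $P_N$ is a discrete action of $\pi$ of the form $\sigma^\star=h_\sigma\sigma$. Here $\sigma$ acts on the coefficients and $h_\sigma$ is small.

\proclaim{Lemma} For every $M$ there are a chart $x:P_N\to\tilde Q$ of arbitrarily large size, a twisted action on $P_N$, and elements $a_1,\ldots,a_M\in J_{P_N}$ invariant under it, such that $x(a_i)=q_i$.
\endproclaim

The chart $x$ is not claimed to be equivariant.

\demo{Proof} By 3.3, choose a chart $x'$ of some size $k$ with $q_i=x'(a_i)$, $i\le M$. Its conjugates $x'_\sigma:=\sigma x'\sigma^{-1}$ are charts, there are finitely many of them, and $x'_\sigma(\sigma a_i)=q_i$. Choose a chart $y$ of any sufficiently large size $N\ge k$ whose image contains the images of all $x'_\sigma$.

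Define $\theta_\sigma(T_i):=y^{-1}x'_\sigma(T_i)$ for $i\le k$ and $\theta_\sigma(T_i):=T_i$ for $i>k$. These are small automorphisms of $P_N$, and $y\theta_\sigma(\sigma a_i)=q_i$. Since $y$ is injective, $\theta_1^{-1}\theta_\sigma\sigma$ fixes every $a_i$.

The $\theta_\sigma$ and their $\pi$-conjugates generate a finite $p$-group $H$, by 3.2. We have just seen that the stabilizer of $(a_1,\ldots,a_M)$ in $H\rtimes\pi$, which is an open subgroup, maps onto $\pi$. By 4.2(a) this map has a continuous homomorphic section. That is the twisted action. Take $x=y\theta_1$. \qed
\enddemo

\subhead{\rm 4.4}\endsubhead {\it Extension of partial sections.} Call $v\in J^m$ {\it admissible} if there is a section $\psi:\tilde Q\to\tB$ with $\psi(q_i)=v_i$ for $i\le m$ and $\psi(z_i)\equiv0$ for all $i$. The empty sequence is admissible, by 3.3(i) for $N=0$.

\proclaim{Proposition} For each $n\ge0$ there is $m(n)\ge n$, with $m(0)=0$, that has the following property. For every admissible $v\in J^{m(n)}$ and every $M\ge m(n)$, there is an admissible $v'\in J^M$ with $v'_i=v_i$ for $i\le n$.
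\endproclaim

\demo{Proof} (a) {\it The choice of $m$.} Take a chart $x^0$ of size $k$ whose image contains $q_1,\ldots,q_n$; for $n=0$ take $k=0$. Choose $m=m(n)\ge n$ so that $x^0(T_1),\ldots,x^0(T_k)$ are pd-polynomials over $\tB$ in $q_1,\ldots,q_m$.

Given $M$, take $x$, $a_1,\ldots,a_M$ and a twisted action as in 4.3, with $N\ge k$. Put $\xi_i:=x^{-1}x^0(T_i)$ for $i\le k$. Then $\xi_i\equiv T_i$, so by 3.2
$$P_N=\tB\langle\xi_1,\ldots,\xi_k,T_{k+1},\ldots,T_N\rangle.\tag 4.4.1$$
Since $x$ is injective, $a_1,\ldots,a_n$ are pd-polynomials in $\xi$, and the $\xi_i$ are pd-polynomials in $a_1,\ldots,a_m$.

(b) {\it A point and its conjugates.} The group $\pi$ acts discretely on the set $Y$ of sections of $P_N$ by $\sigma\cdot y:=\sigma y(\sigma^\star)^{-1}$. Let $\psi$ be a section that makes $v$ admissible, and set $y:=\psi x\in Y$.

For $i\le m$ we have $(\sigma\cdot y)(a_i)=\sigma(v_i)=v_i=y(a_i)$. Hence $\sigma\cdot y$ and $y$ agree on $\xi$. Also $y(T_i)\equiv0$, so $(\sigma\cdot y)(T_i)\equiv0$ for all $i$ and $\sigma$. There are finitely many such values, so they all lie in $\fa\tJ$ for some finitely generated ideal $\fa\subset\fn_B$ of $B$. This ideal is nilpotent.

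(c) {\it A nilpotent group.} Let $V:=(\fa\tJ)^{N-k}$ act on $P_N$ by translating $T_{k+1},\ldots,T_N$ and fixing $\xi$, see (4.4.1). Let $W$ be the group of automorphisms of $P_N$ generated by all the conjugates $\sigma^\star V(\sigma^\star)^{-1}$. It carries a discrete $\pi$-action, and it acts on $Y$ compatibly.

The group $W$ fixes $a_1,\ldots,a_n$, because $V$ does and these elements are $\pi$-invariant. Its elements are $\tB$-linear and equal to the identity modulo $\fa P_N$. So they act trivially on each $\fa^iP_N/\fa^{i+1}P_N$, and $W$ is nilpotent. Let $W=W_1\supset W_2\supset\ldots$ be its lower central series. We claim that
$$H^1(\pi,G)=0\ \text{ for every $\pi$-equivariant quotient $G$ of }W_i/W_{i+1}.\tag 4.4.2$$

Let $\pi_0\subset\pi$ be an open subgroup that fixes $\xi$ and on which $h_\sigma=1$. It normalizes $V$ and acts on it coordinatewise. The induced module $U:=\oplus_{\sigma\in\pi/\pi_0}\,\sigma\otimes V$ is a semilinear $\tB$-module, with $b(\sigma\otimes t)=\sigma\otimes\sigma^{-1}(b)t$. It maps $\pi$-equivariantly onto $W_1/W_2$. Iterated commutators give an equivariant surjection from its $i$-th tensor power over $\Bbb Z$ onto $W_i/W_{i+1}$. That tensor power is a discrete semilinear $\tB$-module through its first factor. So (4.4.2) follows from 4.2(b).

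(d) {\it A fixed point.} By (b), $\sigma\cdot y\in Vy$ for every $\sigma$. So the orbit $O_1:=Wy$ is $\pi$-stable. Suppose we have a $\pi$-stable $W_i$-orbit $O_i\subset O_1$. The abelian group $W_i/W_{i+1}$ acts transitively on $W_{i+1}\backslash O_i$, so this set is a torsor under a $\pi$-equivariant quotient of it. By (4.4.2) it has a $\pi$-fixed element, i.e., $O_i$ contains a $\pi$-stable $W_{i+1}$-orbit. Since $W$ is nilpotent, we arrive at a $\pi$-fixed point $y'\in Wy$.

Set $v'_i:=y'(a_i)$ for $i\le M$. These elements lie in $\tJ^\pi=J$, and $v'_i=v_i$ for $i\le n$ since $W$ fixes $a_1,\ldots,a_n$. The elements of $W$ are small, so $y'(T_i)\equiv0$. If $r$ is the left inverse of $x$ from 3.3(i), then the section $y'r$ shows that $v'$ is admissible. \qed
\enddemo

\subhead{\rm 4.5}\endsubhead {\it End of the proof.} We can take $m(n)$ increasing. Starting with the empty sequence, apply 4.4 successively for $n=0,1,\ldots$, with $M=m(n+1)$. Every coordinate stabilizes, and all initial segments of the limit $v\in J^{\Bbb N}$ are admissible. A relation among the $q_i$ involves finitely many of them, so $v$ satisfies it in $\tB$, hence in $B$. Thus $q_i\mapsto v_i$ is a section of $Q$.

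This proves case (G) of the proposition in 1.4, and with it the theorems in 1.2 and 1.1. \qed

\head Index of notation. \endhead

$\Cal T$ 1.1; $(B,I,J)$, $I_C$, $J_C$, $C_{B'}$ 1.2; (N), (G) 1.4; $\fn_C$, $\equiv$, $L(C)$, $M(C)$, $R[F]$ 3.1; $P_N$, small endomorphism 3.2; $z_i$, chart 3.3; $\pi$, $\tB$, $\tJ$, $\tilde Q$ 4.2; $\sigma^\star$ 4.3; admissible 4.4.

\Refs\widestnumber\key{BCW}

\ref\key BCW \by H.~Bass, E.~Connell, D.~Wright \paper Locally polynomial algebras are symmetric algebras \jour Invent. Math. \vol 38 \yr 1977 \endref

\ref\key B \by A.~Beilinson \paper On the crystalline period map \jour Camb. J. Math. \vol 1 \yr 2013 \endref

\ref\key CW \by E.~Connell, D.~Wright \paper A finitely presented locally projective algebra is projective \jour J. Pure Appl. Algebra \vol 17 \yr 1980 \endref

\ref\key K \by I.~Kaplansky \paper Projective modules \jour Ann. of Math. \vol 68 \yr 1958 \endref

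\ref\key L \by J.~Lurie \paper Derived algebraic geometry XI: Descent theorems \yr 2011 \endref

\ref\key Q \by D.~Quillen \paper Projective modules over polynomial rings \jour Invent. Math. \vol 36 \yr 1976 \endref

\ref\key RG \by M.~Raynaud, L.~Gruson \paper Crit\`eres de platitude et de projectivit\'e \jour Invent. Math. \vol 13 \yr 1971 \endref

\ref\key S \by J.-P.~Serre \book Cohomologie galoisienne \bookinfo Lecture Notes in Math. 5, fifth edition \publ Springer \yr 1994 \endref

\endRefs
\enddocument
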